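# A short proof of the Stieltjes theorem for multi-level Hermite–Padé approximants

Claude

*Autonomous unpublished manuscript*

**Abstract.** González Ricardo, López Lagomasino and Medina Peralta proved a Stieltjes-type convergence theorem for the multi-level Hermite–Padé approximants of a Nikishin system whose intervals may be unbounded and may touch. We give a short elementary proof of the whole theorem, including its assertions about zeros. We show that all but boundedly many residues of each approximant have the same sign. The assertions about zeros then follow from the intermediate value theorem, and convergence follows by the method of moments. The proof also sharpens the count of zeros and gives interlacing for all non-increasing multi-indices.

## 1. Introduction

### Setting

For a real measure $\rho$ write
$$\hat\rho(z)=C[\rho](z)=\int\frac{d\rho(x)}{z-x},$$
and let $f\rho$ be the measure with density $f$ with respect to $\rho$. All $O$-estimates refer to $z=iy$, $y\to+\infty$.

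Let $m\ge2$. Let $\sigma_1,\dots,\sigma_m$ be measures on $\mathbb R$, each with constant sign, infinite support and finite moments. Let $\Delta_k$ be the convex hull of $\operatorname{supp}\sigma_k$, and $\Delta_k^\circ$ its interior in $\mathbb R$. Consecutive intervals have at most one common point, so $\Delta_k^\circ\cap\Delta_{k\pm1}=\emptyset$. Define
$$s_{k,k}=\sigma_k,\qquad s_{k,r}=\hat s_{k+1,r}\,\sigma_k,\qquad s_{r,k}=\hat s_{r-1,k}\,\sigma_r\qquad(k<r).$$
The definition of a Nikishin system requires the measures $s_{k,r}$, $k<r$, to be finite. Since all factors have constant sign, this means
$$\int\!\cdots\!\int\frac{d|\sigma_k|(x_k)\cdots d|\sigma_r|(x_r)}{|x_k-x_{k+1}|\cdots|x_{r-1}-x_r|}<\infty. \tag{1}$$

Put $f_{k,k}=1$ and $f_{k,r}=\hat s_{k+1,r}$ for $0\le k<r\le m$. For $\vec n\in\mathbb Z_+^m\setminus\{0\}$ put
$$\eta_k=n_1+\dots+n_k,\qquad n=\eta_m .$$
The *multi-level Hermite–Padé polynomials* $a_0,\dots,a_m$ are not all zero, have $\deg a_m\le n$ and $\deg a_k\le n-1$ for $k<m$, and are such that the forms
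$$A_k=\sum_{r=k}^m(-1)^ra_rf_{k,r}\qquad(0\le k\le m)$$
satisfy
$$A_{k-1}(z)=O(z^{-n_k-1})\qquad(1\le k\le m). \tag{2}$$
This is a real homogeneous linear system with more unknowns than equations. We take any nonzero real solution and suppress its dependence on $\vec n$. Lemma 3 below gives $\deg a_m=n$ for every such solution, so the solution is unique up to a factor.

We say that *convergence holds for $j$* along a sequence of multi-indices if
$$a_j/a_m\longrightarrow\hat s_{m,j+1}$$
uniformly on compact subsets of $\overline{\mathbb C}\setminus\Delta_m$. As usual, $\infty$ counts as a point of $\Delta_m$ when $\Delta_m$ is unbounded. Consider two hypotheses.

- **(C)** The moments $c_l=\int x^l\,d\sigma_m$ satisfy Carleman's condition $\sum_{l\ge1}|c_l|^{-1/(2l)}=\infty$.
- **(S)** $\Delta_{m-1}$ is bounded and disjoint from $\Delta_m$.

**Theorem 1** ([GLM, Theorem 1.1]). *Let $\Lambda$ be an infinite sequence of distinct multi-indices.*

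1. *The polynomials $a_{m-1}$ and $a_m$ have, respectively, $n-1$ and $n$ interlacing simple zeros in $\Delta_m^\circ$. If (C) holds, or if (S) holds and $\eta_{m-1}\to\infty$, then convergence holds for $j=m-1$.*
2. *Suppose there are $\ell\in\{0,\dots,m-2\}$ and an integer $N\ge0$ such that $n_{k+1}\le n_k+N$ for all $\ell+1\le k\le m-1$ and $\vec n\in\Lambda$. Then for $\ell\le j\le m-2$ the polynomial $a_j$ has at least $n-2m-Nm(m+1)/2$ sign changes in $\Delta_m^\circ$. If (C) or (S) holds, then convergence holds for $\ell\le j\le m-1$.*

The paper [GLM] also contains a separate theorem on ratio asymptotics, which is not treated here.

### Previous work

Convergence for $\vec n=(n,0,\dots,0)$ is due to López Lagomasino, Medina Peralta and Szmigielski [LMS]. Lysov [Ly] introduced general multi-indices. Using a vector equilibrium problem, he proved convergence along all ray sequences when the intervals are bounded and disjoint and $\sigma_k'\ne0$ a.e.

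The only proof of Theorem 1 that I know is the one in [GLM]. It repeatedly divides the forms by Cauchy transforms, using inverse measures and the formulas of [FL] for quotients of Cauchy transforms. It then invokes three further results:

- the convergence theorem for multipoint Padé approximants of Stieltjes functions [Lo];
- convergence in Hausdorff content of incomplete multipoint Padé approximants [BL];
- Gonchar's lemma, which turns convergence in content into uniform convergence [Go].

### What is new

The proof below needs none of these tools. Beyond basic real and complex analysis, including the theorems of Helly, Vitali and Hurwitz, it uses only the following classical fact.

**Carleman's theorem** (see [ST, Chapter I]). *If the moments $M_l$ of a positive measure on $[0,\infty)$ satisfy $\sum_{l\ge1}M_l^{-1/(2l)}=\infty$, then no other positive measure on $[0,\infty)$ has these moments.*

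The main step is a count of residues, which treats all $j$ in the same way. For fixed $j\in\{0,\dots,m-1\}$ put
$$p_k=\min(n_{j+1},\dots,n_k)\quad(j<k\le m),\qquad K_j=\sum_{k=j+2}^m\Big\lceil\frac{n_k-p_k}{2}\Big\rceil .$$

**Theorem 2.**

1. *For every $\vec n$, the polynomial $a_m$ has $n$ simple zeros in $\Delta_m^\circ$. At all but at most $K_j$ of them, the residue of $a_j/a_m$ is nonzero and has the sign of $s_{m,j+1}$. The polynomial $a_j$ changes sign in at least $n-1-2K_j$ of the gaps between consecutive zeros of $a_m$.*
2. *Let $n\to\infty$ with $K_j$ bounded. If (C) holds, or if (S) holds and $\eta_{m-1}\to\infty$, then convergence holds for $j$.*

**Theorem 2 implies Theorem 1.** The multi-indices are distinct, so $n\to\infty$. Part 1 follows because $K_{m-1}=0$.

In part 2, for $j\ge\ell$ we have $n_k-p_k\le(k-j-1)N$. Hence $2K_j\le m-j-1+N\binom{m-j}2$. So $K_j$ is bounded, and the number of sign changes of $a_j$ is at least
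$$n-(m-j)-N\binom{m-j}{2}\ \ge\ n-2m-N\frac{m(m+1)}2 .$$
Finally, $n_m\le n_{m-1}+N$ gives $n\le2\eta_{m-1}+N$, so $\eta_{m-1}\to\infty$. ∎

If $n_{j+1}\ge\dots\ge n_m$, then $K_j=0$, and the zeros of $a_j$ and $a_m$ interlace. In [GLM, Theorem 2.5] this was proved for strictly decreasing components.

**Sources of the ideas.** Lemma 1 is the standard sign-change argument. Lemma 3 and the identities in Lemma 4 are known ([GLM, Section 2], [LMS, Lemma 2.1]) and are reproved here. The plan of carrying zeros from one interval to the next is also used in [GLM]. Lemma 2 is a form of the classical positivity argument for quadrature weights (compare [Sh]); signs of such weights for type II approximants of Nikishin systems were studied in [FIL]. Removing finitely many exceptional poles by a polynomial factor is a familiar device in Padé theory.

The new step is to apply the positivity argument to the non-polynomial forms $A_k$ at every level. This replaces the inverse measures, and its outcome makes the three convergence results above unnecessary.

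## 2. Two counting lemmas

In this section all measures are real, are carried by a closed interval $\Delta\ne\mathbb R$, and have finite absolute moments. Expanding $1/(z-x)$ in a finite geometric sum shows that the moments of $\rho$ of order less than $p$ vanish if and only if $\hat\rho(z)=O(z^{-p-1})$. Define
$$Z(\rho)=\#\{t\in\mathbb R\setminus\Delta:\hat\rho(t)=0\}+\sup\{p\in\mathbb Z_+:\hat\rho(z)=O(z^{-p-1})\}.$$

**Lemma 1.** *If $T$ is a real polynomial and $T\rho$ is a nonzero measure of constant sign, then $Z(\rho)\le\deg T$.*

*Proof.* Otherwise there are distinct zeros $t_1,\dots,t_d\in\mathbb R\setminus\Delta$ of $\hat\rho$ and an integer $p\ge0$ such that $\hat\rho=O(z^{-p-1})$ and $\deg T<d+p$. Let $W=\prod(x-t_i)$. By partial fractions, $T/W$ is a linear combination of the functions $1/(t_i-x)$ and $x^l$, $0\le l<p$. So $\int(T/W)\,d\rho=0$. This is impossible, because $W$ has no zero on $\Delta$. ∎

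We shall use the divided-difference operator
$$D_\tau F(z)=\int\frac{F(z)-F(x)}{z-x}\,d\tau(x),$$
where the quotient means $F'(z)$ at $x=z$. It maps a polynomial to a polynomial of lower degree. Off $\Delta$ it satisfies
$$D_\tau F=F\hat\tau-C[F\tau]. \tag{3}$$

Let $\tau$ have constant sign and infinite support. Let $q$ be a real polynomial of degree $d\ge0$ with simple zeros $x_1<\dots<x_d$ in $\Delta$, and let $P=D_\tau q$. Then
$$\frac Pq=\hat\nu,\qquad\text{where}\quad \nu=\sum_i\lambda_i\delta_{x_i},\quad\lambda_i=\frac{P(x_i)}{q'(x_i)}.$$
Call $x_i$ *good* if $\lambda_i$ is nonzero and has the sign of $\tau$, and *bad* otherwise.

**Lemma 2.** *The number $b$ of bad zeros satisfies $2b\le d-Z(q\tau)$. Moreover, $P(x_i)P(x_{i+1})<0$ for at least $d-1-2b$ values of $i$.*

*Proof.* By (3), $\hat\tau-\hat\nu=C[q\tau]/q$. Hence $Z(\tau-\nu)\ge Z(q\tau)+d$. Let $T=\prod_{x_i\text{ good}}(x-x_i)^2$. The measure
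$$T\cdot(\tau-\nu)=T\tau-\sum_{x_i\text{ bad}}\lambda_iT(x_i)\delta_{x_i}$$
is nonzero and has the sign of $\tau$. Lemma 1 gives $Z(q\tau)+d\le2(d-b)$, which is the first claim.

The numbers $q'(x_i)$ alternate in sign, so $P(x_i)P(x_{i+1})<0$ whenever $x_i$ and $x_{i+1}$ are both good. Each bad zero belongs to at most two consecutive pairs. ∎

## 3. The signs of the residues

Fix $\vec n$ and $j$. Put $g_j=1$ and, for $j<k\le m$,
$$\mu_k=g_{k-1}\sigma_k=s_{k,j+1},\qquad g_k=\hat\mu_k .$$
Each $\mu_k$ has constant sign and infinite support.

We first note why unbounded and touching intervals cause no trouble. For $j<k\le r$, the measure $f_{k,r}\mu_k$ is finite by (1) and Tonelli's theorem. Its density with respect to $\sigma_k$ is bounded outside a compact set, so all its absolute moments are finite. The same holds for $f_{k,r}\sigma_k$. This justifies the integrals and the uses of Fubini's theorem below.

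If $\sigma_k$ has an atom at an endpoint shared with a neighbouring interval, the integrals defining these densities converge absolutely there. The densities are then continuous there from within $\Delta_k$. So in all cases it suffices to check signs on $\Delta_k^\circ$.

**Lemma 3.** *For $1\le k\le m$,*
$$A_{k-1}=C[A_k\sigma_k]. \tag{4}$$
*The function $A_k$ has finitely many zeros in $\Delta_k^\circ$ and changes sign at exactly $\eta_k$ of them. Moreover, $Z(A_k\sigma_k)=\eta_k$.*

*Proof.* For $r\ge k$ we have $f_{k-1,r}=C[f_{k,r}\sigma_k]$. By (3), the two sides of (4) therefore differ by a polynomial. Both sides are $O(1/z)$, so they are equal.

In particular $a_m\not\equiv0$. Otherwise all the $A_k$ would vanish by (4), and hence so would all the $a_k$.

We now descend from $k=m$. Suppose that $A_k$ has finitely many zeros in $\Delta_k^\circ$, as is true for $k=m$. Let $q_k$ be a real polynomial whose zeros are simple and are exactly the points of $\Delta_k^\circ$ where $A_k$ changes sign. Put $d_k=\deg q_k$ and $d_0=0$.

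The measure $q_kA_k\sigma_k$ is nonzero and has constant sign, so $Z(A_k\sigma_k)\le d_k$ by Lemma 1. By (4), $A_{k-1}$ has finitely many zeros in $\mathbb R\setminus\Delta_k$, and the descent continues. By (2) and (4),
$$d_{k-1}+n_k\le Z(A_k\sigma_k)\le d_k\qquad(1\le k\le m).$$
Since $d_m\le\deg a_m\le n_1+\dots+n_m$, all these inequalities are equalities. ∎

Thus $a_m$ has degree $n$ and has $n$ simple zeros in $\Delta_m^\circ$. We keep the polynomials $q_k$, of degree $\eta_k$, and choose $q_m=A_m$.

Define
$$B_j=A_j,\qquad B_k=D_{\mu_k}A_k\quad(j<k\le m).$$

**Lemma 4.** *For $j<k\le m$,*
$$B_{k-1}=C[A_k\mu_k]\ \text{ on }\mathbb C\setminus\Delta_k,\qquad B_k=g_kA_k-B_{k-1}\ \text{ on }\mathbb C\setminus\mathbb R. \tag{5}$$
*Moreover, $B_m=(-1)^ma_j$.*

*Proof.* Let $\tau$ and $\beta$ be measures on neighbouring intervals with $\iint|t-x|^{-1}d|\tau|(x)\,d|\beta|(t)<\infty$. Integrate the identity
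$$\frac1{z-x}\Big(\frac1{z-t}-\frac1{x-t}\Big)=\frac1{(z-t)(t-x)}$$
with respect to $d\tau(x)\,d\beta(t)$. For $z$ outside the interval of $\beta$, this gives
$$D_\tau\hat\beta=C[\hat\tau\beta]. \tag{6}$$
The first formula in (5) is (4) if $k=j+1$. For larger $k$ it follows from (4) and (6), with $\tau=\mu_{k-1}$ and $\beta=A_k\sigma_k$. The second formula is then (3).

The last assertion is the case $k=m$ of
$$B_k=(-1)^ka_j+\sum_{r=k+1}^m(-1)^ra_r\,C[f_{k+1,r}\mu_{k+1}].$$
For $k=j$ this is the definition of $A_j$. If it holds for $k-1$, then (5) and (3) give
$$B_k=(-1)^ka_j+\sum_{r=k}^m(-1)^ra_r\,D_{\mu_k}f_{k,r}.$$
Here $D_{\mu_k}f_{k,k}=0$, and $D_{\mu_k}f_{k,r}=C[f_{k+1,r}\mu_{k+1}]$ for $r>k$ by (6). So it holds for $k$. ∎

**Proof of Theorem 2, part 1.** For $j<k\le m$, the measure
$$\tau_k=(A_k/q_k)\,\mu_k$$
has constant sign, infinite support and finite moments. Apply Lemma 2 to $\tau_k$ and $q_k$, and let $b_k$ be the number of bad zeros. Then
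$$2b_k\le\eta_k-Z(A_k\mu_k). \tag{7}$$
At a zero $\xi$ of $q_k$, both $q_k$ and $A_k$ vanish, so
$$D_{\tau_k}q_k(\xi)=\int\frac{A_k(x)}{x-\xi}\,d\mu_k(x)=B_k(\xi).$$
By Lemma 4, $B_k$ is real analytic on $\Delta_k^\circ$. The second claim of Lemma 2 therefore shows that
$$B_k\text{ changes sign in at least }\eta_k-1-2b_k\text{ gaps between consecutive zeros of }q_k. \tag{8}$$

We now bound $b_k$. Since $\mu_{j+1}=\sigma_{j+1}$, Lemma 3 and (7) give $b_{j+1}=0$.

Let $k\ge j+2$. By (5) and (2),
$$C[A_k\mu_k]=B_{k-1}=\sum_{r=j}^{k-1}(-1)^{k-1-r}g_rA_r=O(z^{-p_k-1}).$$
By (8), this function has at least $\eta_{k-1}-1-2b_{k-1}$ zeros in $\Delta_{k-1}^\circ\subset\mathbb R\setminus\Delta_k$. Hence $Z(A_k\mu_k)\ge\eta_{k-1}-1-2b_{k-1}+p_k$, and (7) gives
$$2b_k\le2b_{k-1}+1+n_k-p_k.$$
All these numbers are integers, so $b_k\le b_{k-1}+\lceil(n_k-p_k)/2\rceil$. Therefore $b_k\le K_j$ for all $j<k\le m$.

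For $k=m$ we have $\tau_m=s_{m,j+1}$ and
$$\frac{D_{\tau_m}q_m}{q_m}=\frac{B_m}{A_m}=\frac{a_j}{a_m}.$$
So $b_m\le K_j$ is the assertion about residues, and (8) is the assertion about sign changes. ∎

For use in the next section, note that (5) with $k=m$ gives
$$\hat s_{m,j+1}-\frac{a_j}{a_m}=\frac{B_{m-1}}{A_m}=O(z^{-n-1}). \tag{9}$$
This function has at least $\eta_{m-1}-1-2K_j$ zeros in $\Delta_{m-1}^\circ$. That follows from (8) if $j<m-1$, and from Lemma 3 if $j=m-1$.

## 4. Convergence

**Proof of Theorem 2, part 2.** Suppose that $K_j\le K$ along the sequence. Write $\mu=s_{m,j+1}$ and $a_j/a_m=\hat\nu$, where $\nu=\sum\lambda_i\delta_{x_i}$ is carried by the zeros of $a_m$. Changing the signs of both measures if necessary, assume $\mu\ge0$. By (9), $\mu$ and $\nu$ have the same moments of order less than $n$.

It suffices to show that every subsequence has a further subsequence along which $\hat\mu-\hat\nu\to0$ locally uniformly in the connected open set $\Omega=\mathbb C\setminus\Delta_m$. When $\Delta_m$ is bounded, convergence near $\infty$ then follows from the maximum principle.

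**Step 1: compactness.** Put
$$T(x)=\prod_{\lambda_i\le0}\frac{(x-x_i)^2}{1+x_i^2}.$$
Then $T\nu$ is a positive measure, and $\deg T\le2K$ by part 1.

Pass to a subsequence along which the number of factors is constant and each of their nodes converges in $\Delta_m\cup\{\infty\}$. A factor whose node tends to $\infty$ tends to $1$. So $T$ converges coefficientwise to a polynomial $T_*$ that is nonnegative on $\mathbb R$ and has no zeros in $\Omega$.

For each fixed $l$, once $n>l+2K$,
$$\int x^lT\,d\nu=\int x^lT\,d\mu\longrightarrow\int x^lT_*\,d\mu .$$
The bounds on the even moments make the measures $T\nu$ tight and every power of $x$ uniformly integrable. By Helly's selection theorem, along a further subsequence $T\nu$ converges weakly to a positive measure $\omega$ on $\Delta_m$ with the same moments as $T_*\mu$.

The transforms $C[T\nu]$ are locally uniformly bounded in $\Omega$ and converge pointwise to $\hat\omega$. By Vitali's theorem they converge locally uniformly.

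For $n>2K$, equality of moments gives $D_\mu T=D_\nu T$. Hence, by (3),
$$\hat\mu-\hat\nu=\frac{C[T\mu]-C[T\nu]}{T}\longrightarrow G:=\frac{C[T_*\mu]-\hat\omega}{T_*}$$
locally uniformly in $\Omega$. It remains to show that $G\equiv0$.

**Step 2: the case (S), with $\eta_{m-1}\to\infty$.** The function $\hat\mu-\hat\nu$ has at least $\eta_{m-1}-1-2K$ zeros in the compact set $\Delta_{m-1}\subset\Omega$. This number tends to infinity, so $G\equiv0$ by Hurwitz's theorem.

**Step 3: the case (C).** We show that $T_*\mu$ is determined by its moments among positive measures on $\Delta_m$. This gives $\omega=T_*\mu$, and so $G\equiv0$.

If $\Delta_m$ is bounded, this follows from the Weierstrass approximation theorem. Otherwise, after a reflection and a change of sign, we may assume that $\Delta_m=[\alpha,\infty)$ and $\sigma_m\ge0$.

The support of $\sigma_m$ is bounded below and unbounded above. Hence $c_l\to\infty$, and $\int|x|^l\,d\sigma_m\le2c_l$ for large $l$. The measure $\mu$ is finite, and $d\mu/d\sigma_m$ is bounded for large $x$. So, with $r=\deg T_*$, there is a constant $H$ such that for large $l$
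$$M_l:=\int(x-\alpha)^lT_*\,d\mu\le H^{2l}c_{l+r}.$$
For these $l$ put $u_l=c_{l+r}^{-1/(2l+2r)}$, so that $\sum u_l=\infty$ by (C). Then
$$H\,M_l^{-1/(2l)}\ge u_l^{1+r/l}\ge2^{-r}\,(u_l-2^{-l}).$$
The last inequality is trivial if $u_l<2^{-l}$, and otherwise follows from $u_l^{r/l}\ge2^{-r}$. Thus $\sum M_l^{-1/(2l)}=\infty$, and Carleman's theorem applies to the translate of $T_*\mu$ to $[0,\infty)$. ∎

This completes the proofs of Theorems 2 and 1.
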